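\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{IA}{Theorem \ref{main}}
\newtheorem*{IB}{Theorem \ref{maindga}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Sch}{\mathrm{Sch}_K}
\newcommand{\Aff}{\mathrm{Aff}_K}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
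\DeclareMathOperator*{\colim}{colim}

\title{Cellular chains, purity and formality with torsion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cirici and Horel that the singular $\Fl$-chains of an operad algebra in pure algebraic varieties are formal in a range of degrees. The proof takes place in ordinary chain complexes and needs no chain-level étale theory. It yields a strict zig-zag for every operad in sets. We also prove the companion formality theorem for dg-algebras of cochains, using an explicit truncation in place of free models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A differential graded algebraic structure is \textit{formal} if a zig-zag of quasi-isomorphisms joins it to its homology. It is \textit{$N$-formal} if this can be done with \textit{$N$-quasi-isomorphisms}, that is, with morphisms that are bijective on homology in degrees at most $N$. In characteristic zero, formality is often a consequence of the purity of weights \cite{DGMS,Weil,GNPR,CH20}. Cirici and Horel \cite{CH22} showed that with coefficients in $\Fl$, purity of the Frobenius action still implies $N$-formality for an explicit $N$.

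The main difficulty is to have the Frobenius and the algebraic operations act on the same chain complex. In \cite{CH22} the Frobenius comes from the étale homotopy type, whose Künneth maps point the wrong way for chains. They are inverted by passing to symmetric monoidal $\infty$-categories, and one returns to strict algebras through Hinich's rectification theorem \cite{Hinich}, which imposes conditions on the operad.

Our starting point is that the terms of a \textit{cellular} chain complex are themselves homology groups. For instance, the cellular complex of $\mathbb{G}_m$ consists of $H_0(\{1\})$ and $H_1(\mathbb{G}_m,\{1\})$, and the Frobenius acts on both. Nori observed that every affine variety has cellular complexes of this kind. To reach an algebra $X$ over an operad whose underlying varieties are not affine, we take the free algebra on an affine cover of $X$ and form its \v{C}ech nerve over $X$. This produces a strict dg-algebra over the operad with a strict Frobenius, and a single truncation finishes the proof.

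\medskip

To state the results, let $K$ be a $p$-adic field with residue field $\F_q$, with $\Kb$ embedded in $\C$. Let $\ell\neq p$ be a prime, $h$ the order of $q$ in $\Fl^\times$, and $\alpha$ a positive rational number. Write $\Sch$ for the category of separated $K$-schemes of finite type. We call $X\in\Sch$ \textit{$\alpha$-pure} if $H^n_{et}(X_{\Kb},\Fl)$ vanishes when $\alpha n\notin\Z$ and has $q^{\alpha n}$ as its only Frobenius eigenvalue otherwise. This is the hypothesis of \cite{CH22}. Let $m$ be the least positive integer such that $\alpha m\in h\Z$. Then
\begin{equation}\label{period}
m\geq h/\alpha,\qquad\text{and hence}\qquad m-1\geq\lfloor (h-1)/\alpha\rfloor .
\end{equation}

\begin{IA}
Let $P$ be any operad in sets and $X$ a $P$-algebra in $\Sch$ such that $X(c)$ is $\alpha$-pure for every color $c$. Then $C_*(X_{an},\Fl)$ is $(m-1)$-formal as a dg-$P$-algebra.
\end{IA}

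This contains both parts of the main theorem \cite[Theorem 5.2]{CH22} as well as its functorial form \cite[Theorem 5.1]{CH22} (see Corollary \ref{original}). The assumption made there for strict formality, that $P$ be admissible and $\Sigma$-cofibrant, is not needed. The proof quotes two classical theorems about the homology groups of varieties: Artin's comparison theorem, which \cite{CH22} also uses, and the Basic Lemma of Beilinson and Nori, a vanishing statement of Lefschetz type that involves neither Galois actions nor products. It uses no étale homotopy types, $\infty$-categories, model structures or homotopy transfer.

For cochains we truncate on both sides, which removes the inductive construction of a free model in \cite[Proposition 6.9]{CH22}.

\begin{IB}
Let $X\in\Sch$ be $\alpha$-pure, and let $k\geq 3$ and $r\geq 0$.
\begin{enumerate}
\item[(i)] If $\alpha(k-2)/h\notin\Z$, every $k$-tuple Massey product in $H^*(X_{an},\Fl)$ that has a homogeneous defining system is trivial. If $k\leq m+1$, every $k$-tuple Massey product is trivial.
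\item[(ii)] If $H^i(X_{an},\Fl)=0$ for $0<i\leq r$, every Massey product of degree at most $r(m+2)+1$ is trivial.
\item[(iii)] If in addition $X_{an}$ is connected, the dg-algebra $C^*(X_{an},\Fl)$ is $(r(m+2)+1)$-formal.
\end{enumerate}
\end{IB}

By \eqref{period}, parts (ii) and (iii) contain the same parts of \cite[Theorem 7.2]{CH22}; the simply connected case is $r=1$. Part (i) is stated there without the homogeneity condition, although its proof uses that condition. We do not prove the unrestricted statement, because it is false: Appendix \ref{app} gives a counter-example.

Several ingredients come from earlier work. The use of generalized eigenspaces goes back to \cite{Weil,GNPR}, and we take its locally finite form from \cite{CH22}. The truncation in Proposition \ref{chaincrit} is that of \cite[Proposition 2.7]{CH20}. We apply it to all integer weights, where \cite[Proposition 4.10]{CH22} uses residues modulo $h$, and this removes the case analysis. The cellular complex and its extension by \v{C}ech covers are due to Nori (see \cite{HMS,Harrer}), and its lax monoidal structure appears in the work of Choudhury and Gallauer \cite[\S 6]{CG}. We compare it with singular chains by Deligne's décalage \cite{HodgeII}. To our knowledge, the new points are the application of this complex to formality through Lemma \ref{free}, the two-sided truncation, and the counter-example.

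Other approaches to formality with torsion coefficients use homotopy transfer \cite{DCH}, Kaledin classes \cite{Emp24,Emp26}, or $\infty$-categorical splittings of filtered algebras \cite{CH26}; see \cite{EH} for a survey. They start from an automorphism given at the chain level, so they do not address the difficulty described above. For symmetric operads, \cite{DCH} also requires characteristic zero.

\subsection*{Outline of the paper}
Section \ref{SecWeights} contains the linear algebra. In Section \ref{SecCell} we construct the strict model with its Frobenius, and in Section \ref{SecChains} we deduce the main theorem. Section \ref{SecCochains} treats cochains. Neither it nor the appendix is needed for the main theorem.

\subsection*{Notation}
We fix a Frobenius lift in $\mathrm{Gal}(\Kb/K)$. All coefficients are in $\Fl$ and all complexes are non-negatively graded. Operads are symmetric and colored, and may have operations of arity zero. Constructions on their algebras are made color by color. For a $K$-scheme $Y$ we write $Y_{an}$ for the space $Y(\C)$, $C(Y)$ for its unnormalized singular chain complex and $H_*(Y)$ for its homology. The shuffle product makes $C$ a lax symmetric monoidal functor. References to \cite{CH22} follow the corrected arXiv version.

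\section{Weights}\label{SecWeights}

An endomorphism $\varphi$ of a vector space is \textit{locally finite} if the space is a union of finite dimensional $\varphi$-stable subspaces.

\begin{defi}
Let $A$ be a chain or cochain complex with a locally finite endomorphism $\varphi$. For an integer $w\geq 0$, define the subcomplex of \textit{weight $w$} by
\[A(w)=\bigcup_{j\geq 1}\ker(\varphi-q^{\alpha w})^j\quad\text{if }\alpha w\in\Z,\qquad A(w)=0\quad\text{otherwise.}\]
We call $A$ \textit{$\alpha$-pure} if, for all $n$, its homology in degree $n$ is entirely of weight $n$.
\end{defi}

\begin{lemm}\label{weights}
Let $A$ and $B$ be complexes with locally finite endomorphisms.
\begin{enumerate}
\item We have $A(w)\otimes B(w')\subset (A\otimes B)(w+w')$.
\item If $A$ is $\alpha$-pure, the homology of $A(w)$ in degree $n$ is that of $A$ when $n\equiv w\pmod m$, and is zero otherwise.
\end{enumerate}
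\end{lemm}

\begin{proof}
(1) We may assume that $\alpha w$ and $\alpha w'$ are integers. Put $\lambda=q^{\alpha w}$ and $\mu=q^{\alpha w'}$. On $A(w)\otimes B(w')$ the operator
\[\varphi\otimes\varphi-\lambda\mu=(\varphi-\lambda)\otimes\varphi+\lambda\otimes(\varphi-\mu)\]
is a sum of two commuting locally nilpotent operators.

(2) By primary decomposition, $A(w)$ is a direct summand of $A$, and its homology is the weight $w$ part of the homology of $A$. If $n\equiv w\pmod m$, the weights $n$ and $w$ define the same subspaces. If not, then either one of $\alpha n$, $\alpha w$ is not an integer or $q^{\alpha n}\neq q^{\alpha w}$, so that only $0$ has both weights.
\end{proof}

\section{Functor of cellular chains}\label{SecCell}

In this section we replace the singular chains of a $P$-algebra in $\Sch$ by a dg-$P$-algebra on which the Frobenius acts. We use the following two results.

\begin{theo}[Artin, {\cite[XVI, 4.1]{SGA4}, \cite[VI, 4.3]{Milne}}]\label{artin}
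For $Y\in\Sch$ and $Z\subset Y$ closed, there is a natural isomorphism of finite dimensional vector spaces
\[H^*_{et}(Y_{\Kb},Z_{\Kb};\Fl)\cong H^*(Y_{an},Z_{an};\Fl).\]
Being induced by a morphism of sites, it is compatible with connecting maps, with cup products and with the Mayer--Vietoris spectral sequence of a Zariski open cover.
\end{theo}

Transposing the Frobenius therefore gives a natural automorphism $\varphi$ of $H_*(Y,Z)$ with the same eigenvalues. It commutes with connecting maps and cross products, and it acts on Mayer--Vietoris spectral sequences.

\begin{theo}[Basic Lemma, {\cite{Beilinson,Nori}; see \cite[\S 2.5]{HMS}}]\label{basic}
Let $Y$ be an affine $K$-scheme of finite type of dimension $n$, and $Z\subset Y$ a closed subset of dimension $<n$. There is a closed subset $Z\subset Z'\subset Y$ of dimension $<n$ such that $H_*(Y_{an},Z'_{an};\Z)$ is free and concentrated in degree $n$.
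\end{theo}

\subsection{Affine schemes}

Let $\Aff$ be the category of possibly infinite disjoint unions of affine $K$-schemes of finite type. The automorphism $\varphi$ extends to their homology by additivity.

\begin{cons}
For $X\in\Aff$, let $F_n\subset C(X)$ be the union of the subcomplexes $C(Y)$, where $Y\subset X$ is a closed subscheme of finite type and of dimension $\leq n$. This filtration is exhaustive and $F_{-1}=0$. It is natural in $X$, since taking the closure of an image does not raise dimension. The shuffle product sends $F_n\otimes F_{n'}$ to $F_{n+n'}$. Put
\[D_n(X)=\{x\in C_n(X)\mid x\in F_n,\ dx\in F_{n-1}\},\qquad E_n(X)=H_n(F_n/F_{n-1}).\]
Then $D$ is a subcomplex of $C$ stable under shuffle products. The surjection $D\to E$, $x\mapsto[x]$, carries the differential to the connecting map and the shuffle product to the cross product. We thus have monoidal natural transformations
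\begin{equation}\label{dec}
C\longleftarrow D\longrightarrow E
\end{equation}
of lax symmetric monoidal functors on $\Aff$. Moreover
\begin{equation}\label{colimit}
H_i(F_n/F_{n-1})=\colim_{(Y,Z)}H_i(Y,Z),
\end{equation}
a directed colimit over the pairs $Z\subset Y$ of closed subschemes of finite type with $\dim Y\leq n$ and $\dim Z<n$. Hence $\varphi$ is a locally finite automorphism of the complex $E(X)$, natural in $X$ and monoidal.
\end{cons}

\begin{lemm}\label{cell}
The maps \eqref{dec} are quasi-isomorphisms, and the resulting isomorphism $H_*(E(X))\cong H_*(X)$ commutes with $\varphi$.
\end{lemm}

\begin{proof}
The group \eqref{colimit} vanishes for $i\neq n$: enlarge $Z$ by Theorem \ref{basic} if $\dim Y=n$, and to $Y$ otherwise. We now argue as for the cellular homology of a CW-complex. The long exact sequences show that $H_i(F_n)=0$ for $i>n$, and that
\[H_n(F_n)\longrightarrow H_n(F_{n+1})\cong H_n(X)\]
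is surjective. Call its kernel $B$. They also show that $H_n(F_n)\to E_n(X)$ is an isomorphism onto the cycles that takes $B$ onto the boundaries. Finally, the $n$-cycles of $D(X)$ are the $n$-cycles of $F_n$, and such a cycle bounds in $D(X)$ exactly when it bounds in $F_{n+1}$. So the maps \eqref{dec} identify all three homology groups with $H_n(F_n)/B$. The maps from $H_n(F_n)$ to $H_n(X)$ and to $E_n(X)$ commute with $\varphi$ by naturality.
\end{proof}

\subsection{Affine resolutions}

An \textit{affine cover} $U\to X$ of $X\in\Sch$ is the disjoint union of finitely many affine open subschemes that cover $X$.

\begin{lemm}\label{free}
Let $X$ be a $P$-algebra in $\Sch$ and choose affine covers $U(c)\to X(c)$. They factor through a morphism of $P$-algebras $J\to X$ with $J(c)\in\Aff$ for all $c$.
\end{lemm}

\begin{proof}
An object of $\Aff$ with an action of a finite group $G$ is a disjoint union of $G$-stable affine schemes $\Spec R$ of finite type. Its quotient in the category of $K$-schemes is the disjoint union of the $\Spec R^G$, which lies in $\Aff$ \cite[V, \S 1]{SGA1}. These quotients commute with products, since $(R\otimes_K R')^G=R^G\otimes_K R'$, and so do disjoint unions. Hence the usual formula
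\[J(c)=\coprod_{n\geq 0}\Big(\coprod_{c_1,\dots,c_n}P(c_1,\dots,c_n;c)\times U(c_1)\times\dots\times U(c_n)\Big)\Big/\Sigma_n\]
defines the free $P$-algebra on $U$ in $K$-schemes, and it lies in $\Aff$. Its universal property gives the map $J\to X$.
\end{proof}

For a map $J\to X$, let $J_\bullet$ be its \v{C}ech nerve, so that $J_s=J\times_X\dots\times_X J$ with $s+1$ factors. If $J\in\Aff$ and $X$ is separated, then $J_s$ is closed in $J^{s+1}$ and so lies in $\Aff$. We write $\Tot$ for the total complex of a simplicial chain complex. This functor preserves levelwise quasi-isomorphisms, and the shuffle product makes it lax symmetric monoidal. The next lemma is a form of the small simplices theorem.

\begin{lemm}\label{cech}
If $J\to X$ has sections Zariski locally on $X$, the augmentation $\Tot C(J_\bullet)\to C(X)$ is a quasi-isomorphism.
\end{lemm}

\begin{proof}
Let $C'\subset C(X)$ be spanned by the singular simplices that lift to $J_{an}$. For fixed $t$, the singular $t$-simplices of $J_\bullet$ form the \v{C}ech nerve of a map of sets, which is homotopy equivalent to the image of that map. Thus $C_t(J_\bullet)$ is a resolution of $C'_t$, and $\Tot C(J_\bullet)\to C'$ is a quasi-isomorphism. Barycentric subdivision and its homotopy to the identity are natural, so they preserve $C'$. Because of the local sections, every chain lies in $C'$ after enough subdivisions. Subdivision therefore acts on $H_*(C(X)/C')$ both as the identity and locally nilpotently, so this homology is zero.
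\end{proof}

\begin{prop}\label{model}
Let $X$ be a $P$-algebra in $\Sch$. There are quasi-isomorphisms of dg-$P$-algebras $C(X)\leftarrow A'\to A$, where $A$ has a locally finite $P$-algebra automorphism $\varphi$ with the same characteristic polynomial on $H_n(A)$ as the Frobenius on $H_n(X)$, for every $n$ and every color.
\end{prop}

\begin{proof}
Take $U\to J\to X$ as in Lemma \ref{free}. Fiber products of $P$-algebras are $P$-algebras, so $J_\bullet$ is a simplicial $P$-algebra in $\Aff$. Lemmas \ref{cell} and \ref{cech} give quasi-isomorphisms of dg-$P$-algebras
\[C(X)\longleftarrow A':=\Tot D(J_\bullet)\longrightarrow A:=\Tot E(J_\bullet),\]
and $A$ inherits $\varphi$ from $E$.

Now fix a color. Since Lemma \ref{cech} also applies to $U\to X$, the equivariant map $\Tot E(U_\bullet)\to A$ is a quasi-isomorphism. By Lemma \ref{cell}, the spectral sequence of the double complex $E(U_\bullet)$ agrees from the first page on with that of $C(U_\bullet)$, which is the Mayer--Vietoris spectral sequence
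\[H_t(U_s)\Longrightarrow H_{s+t}(X).\]
Both carry an action of $\varphi$, the second by Theorem \ref{artin}. The two actions agree on the first page by Lemma \ref{cell}, hence on all later pages. So $H_n(A)$ and $H_n(X)$ have finite $\varphi$-stable filtrations with equivariantly isomorphic graded pieces.
\end{proof}

\section{Formality in the homologically graded case}\label{SecChains}

For a chain complex $V$, let $\tau_{\geq w}V$ be the subcomplex formed by the cycles of degree $w$ and all elements of degree $>w$.

\begin{prop}\label{chaincrit}
A dg-$P$-algebra $A$ that is $\alpha$-pure for a locally finite $P$-algebra automorphism is $(m-1)$-formal.
\end{prop}

\begin{proof}
Form the external direct sum
\[T=\bigoplus_{w\geq 0}T(w),\qquad T(w)=\tau_{\geq w}A(w).\]
Apply an operation of $P$ to elements $x_i\in T(w_i)$ of degrees $n_i\geq w_i$, and put $w=\sum w_i$. The result lies in $A(w)$ by Lemma \ref{weights}, and has degree $\sum n_i\geq w$. Equality holds only if $n_i=w_i$ for all $i$, in which case the $x_i$ and the result are cycles. So the result lies in $T(w)$, and $T$ is a dg-$P$-algebra. The same observation shows that we have morphisms of dg-$P$-algebras
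\[A\longleftarrow T\longrightarrow H_*(A),\]
where the first is the sum of the inclusions, and the second sends $x\in T(w)$ to $[x]$ if $x$ has degree $w$ and to $0$ if it has higher degree. By Lemma \ref{weights}, $H_n(T)$ is a sum of copies of $H_n(A)$, one for each $w$ with $0\leq w\leq n$ and $w\equiv n\pmod m$. For $n<m$ only $w=n$ occurs, and both morphisms induce the identity on that copy.
\end{proof}

\begin{theo}\label{main}
Let $P$ be any operad in sets and $X$ a $P$-algebra in $\Sch$ such that $X(c)$ is $\alpha$-pure for every color $c$. Then $C_*(X_{an},\Fl)$ is $(m-1)$-formal as a dg-$P$-algebra.
\end{theo}

\begin{proof}
The algebra $A$ of Proposition \ref{model} is $\alpha$-pure, so Proposition \ref{chaincrit} completes the zig-zag
\[C(X)\xleftarrow{\ \sim\ }A'\xrightarrow{\ \sim\ }A\longleftarrow T\longrightarrow H_*(A)\cong H_*(X).\qedhere\]
\end{proof}

\begin{coro}\label{original}
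Let $N=\lfloor(h-1)/\alpha\rfloor$.
\begin{enumerate}
\item For $X$ as in Theorem \ref{main}, $C(X)$ is $N$-formal as a dg-$P$-algebra, and is $N$-equivalent to $H_*(X)$ as a $P$-algebra in the $\infty$-category of chain complexes.
\item On the category of $\alpha$-pure schemes, $C$ is $N$-formal as a lax symmetric monoidal functor, and hence as a lax symmetric monoidal $\infty$-functor.
\end{enumerate}
\end{coro}

\begin{proof}
We have $N\leq m-1$ by \eqref{period}. The $\infty$-categorical statements are the images of the strict ones under the localization of chain complexes at the quasi-isomorphisms, which is symmetric monoidal. For (2), take as colors the objects of a skeleton of the category of $\alpha$-pure schemes, and as operations the morphisms $Y_1\times\dots\times Y_n\to Y$. Algebras over this operad are the lax symmetric monoidal functors on that category. Apply Theorem \ref{main} to its inclusion in $\Sch$.
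\end{proof}

\section{Formality in the cohomologically graded case}\label{SecCochains}

In this section dg-algebras are associative, unital and cohomologically graded. For a cochain complex $V$, let $\tau^{\leq w}V$ be the subcomplex formed by the cocycles of degree $w$ and all elements of degree $<w$.

\subsection{Truncation on both sides}

The sum of the $\tau^{\leq w}A(w)$ has too much cohomology, since large weights contribute to low degrees. We remove these contributions by also cutting from below.

\begin{prop}\label{cochaincrit}
Let $A$ be a dg-algebra that is $\alpha$-pure for a locally finite algebra automorphism. If $H^0(A)=\Fl$ and $H^i(A)=0$ for $0<i\leq r$, then $A$ is $(r(m+2)+1)$-formal.
\end{prop}

\begin{proof}
Put $T(0)=\Fl\cdot 1$, and $T(w)=0$ for $0<w\leq r$. For $w>r$ let
\[f(w)=\Big\lceil\frac{rw}{r+1}\Big\rceil+1=w+1-\Big\lfloor\frac{w}{r+1}\Big\rfloor .\]
Then $f(w)\leq w$ and $f(w)+f(w')>f(w+w')$. Let $T(w)$ be the subcomplex of $\tau^{\leq w}A(w)$ that is zero in degrees $<f(w)$, is everything in degrees $>f(w)$, and in degree $f(w)$ is a linear complement of the cocycles if $f(w)<w$, and of the coboundaries if $f(w)=w$.

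For $w,w'>r$, the product $T(w)\cdot T(w')$ lies in $\tau^{\leq w+w'}A(w+w')$, in degrees $>f(w+w')$. It therefore lies in $T(w+w')$, whichever complements were chosen. So the external direct sum $T=\bigoplus_w T(w)$ is a dg-algebra. As in Proposition \ref{chaincrit} we have morphisms of dg-algebras
\[A\longleftarrow T\longrightarrow H^*(A),\]
where the second sends $x\in T(w)$ to $[x]$ in degree $w$ and to $0$ in lower degrees.

Both morphisms identify $H^n(T(n))$ with $H^n(A)$ for all $n$. For $n\neq w$, the construction and Lemma \ref{weights} show that $H^n(T(w))=0$ unless $w>r$ and $f(w)<n\leq w-m$. In that case
\[\lfloor w/(r+1)\rfloor=w+1-f(w)\geq m+2,\qquad\text{so}\qquad n>f(w)\geq r(m+2)+1.\qedhere\]
\end{proof}

\subsection{Cochains of a scheme}

No Künneth map is involved in the cup product of a single scheme, so the standard sheaf-theoretic model suffices.

\begin{lemm}\label{godement}
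For $X\in\Sch$, the dg-algebra $C^*(X_{an},\Fl)$ is quasi-isomorphic to a dg-algebra $A$ with a locally finite automorphism such that $H^*(A)\cong H^*_{et}(X_{\Kb},\Fl)$ equivariantly.
\end{lemm}

\begin{proof}
The cosimplicial Godement resolution of $\Fl$ on $X_{et}$, with the Alexander--Whitney product, is a sheaf of dg-algebras $\mathcal{G}$ with flabby terms. Put $A=\colim_L\mathcal{G}(X_L)$, over the finite Galois extensions $L\subset\Kb$ of $K$. The Galois group acts on $A$ with finite orbits, and $H^*(A)=\colim_L H^*_{et}(X_L,\Fl)=H^*_{et}(X_{\Kb},\Fl)$. Let $\mathcal{G}_{an}$ be the pullback of $\mathcal{G}$ to $X_{an}$, and let $\mathcal{S}$ be the sheaf of singular cochains. The embeddings $L\subset\C$ give the first of the morphisms of dg-algebras
\[A\longrightarrow\Gamma(X_{an},\mathcal{G}_{an}\otimes\mathcal{S})\longleftarrow C^*(X_{an},\Fl).\]
The complex $\mathcal{G}_{an}\otimes\mathcal{S}$ resolves $\Fl$ by $\mathcal{S}^0$-modules, which are soft. So the first morphism induces the isomorphism of Theorem \ref{artin}, and the second induces the usual isomorphism between singular and sheaf cohomology.
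\end{proof}

We compute Massey products in this model. A \textit{defining system} for classes $x_i\in H^{n_i}(A)$, $1\leq i\leq k$, consists of elements $x_{ij}$, for $i\leq j$ and $(i,j)\neq(1,k)$, such that $x_{ii}$ represents $x_i$ and
\[dx_{ij}=\gamma_{ij}:=\sum_{s=i}^{j-1}(-1)^{|x_{is}|}x_{is}x_{s+1,j}.\]
Put $w_{ij}=n_i+\dots+n_j$. Each $\gamma_{ij}$ is a cocycle of degree $w_{ij}-(j-i-1)$. We only speak of the Massey product $\langle x_1,\dots,x_k\rangle$ when a defining system exists. It is then the set of all the classes $[\gamma_{1k}]$, and it is \textit{trivial} if it contains $0$. A defining system is \textit{homogeneous} if $x_{ij}\in A(w_{ij})$ for all $i,j$.

\begin{theo}\label{maindga}
Let $X\in\Sch$ be $\alpha$-pure, and let $k\geq 3$ and $r\geq 0$.
\begin{enumerate}
\item[(i)] If $\alpha(k-2)/h\notin\Z$, every $k$-tuple Massey product in $H^*(X_{an},\Fl)$ that has a homogeneous defining system is trivial. If $k\leq m+1$, every $k$-tuple Massey product is trivial.
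\item[(ii)] If $H^i(X_{an},\Fl)=0$ for $0<i\leq r$, every Massey product of degree at most $r(m+2)+1$ is trivial.
\item[(iii)] If in addition $X_{an}$ is connected, the dg-algebra $C^*(X_{an},\Fl)$ is $(r(m+2)+1)$-formal.
\end{enumerate}
\end{theo}

\begin{proof}
(i) If the elements occurring in $\gamma_{ij}$ are homogeneous, then by Lemma \ref{weights} this cocycle lies in $A(w_{ij})$, and is exact there unless $m$ divides $j-i-1$. The condition $\alpha(k-2)/h\notin\Z$ says that $m$ does not divide $k-2$, which gives the first claim. For the second, choose $x_{ii}\in A(n_i)$. The product being defined, $x_ix_{i+1}=0$, so we can choose homogeneous $x_{i,i+1}$. For $j-i\geq 2$ we have $0<j-i-1<m$. Hence a homogeneous defining system exists by induction on $j-i$, and its cocycle $\gamma_{1k}$ is exact.

(ii) By (i) we may assume that the product has length $k\geq m+2$. Some $n_i$ is at most $r$, since otherwise the degree would be at least $rk+2$. Work on one connected component of $X_{an}$ at a time. There $x_i$ is zero or is a non-zero scalar, and in the second case an adjacent class is zero. So $x_t=0$ for some $t$. In any defining system, replace by $0$ all the $x_{ij}$ with $i\leq t\leq j$. This gives a defining system with $\gamma_{1k}=0$.

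(iii) Apply Proposition \ref{cochaincrit} to the model of Lemma \ref{godement}.
\end{proof}

\appendix

\section{A non-trivial Massey product}\label{app}

We show that homogeneity cannot be dropped from the first claim of Theorem \ref{maindga}(i). Take $K=\Q_2$, $\ell=3$ and $\alpha=1$, so that $q=-1$ in $\F_3$ and $h=2$. We construct a $1$-pure scheme with a non-trivial $5$-tuple Massey product, although $\alpha(5-2)/h\notin\Z$.

Let $\sigma$ be the automorphism of the free group on $a,b,e_1,\dots,e_5$ that inverts each generator. With left-normed commutators, put
\[u_1=[e_1,e_2,e_3,e_4]\,[b,a],\qquad u_2=[a,e_3,e_4,e_5],\qquad u_3=[b,e_3,e_4,e_5].\]
Let $Y$ be a wedge of seven circles with three disks attached along the words $u_j\sigma(u_j)$. Reflecting each circle and rotating each disk by a half turn defines an involution $\sigma$ of $Y$. The cellular differentials vanish, so $\sigma$ acts on $H^n(Y)$ by $(-1)^n$.

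Let $x_i\in H^1(Y)$ be dual to $e_i$, and let $G$ be the group of upper unitriangular $6\times 6$ matrices over $\F_3$. By Dwyer's theorem \cite[Theorem 2.4]{Dwyer}, the product $\langle x_1,\dots,x_5\rangle$ is defined (resp.\ trivial) exactly when there is a homomorphism from $\pi_1Y$ to $G$ modulo its center (resp.\ to $G$) whose $(i,i+1)$ entry is $x_i$ for all $i$. The theorem is stated for groups. It applies to $Y$ because $Y\to B\pi_1Y$ is bijective on $H^1$ and injective on $H^2$.

Write $E_{ij}$ for the matrix units. The assignment $e_i\mapsto 1+E_{i,i+1}$, $a\mapsto 1+E_{13}$, $b\mapsto 1+E_{35}$ sends the three relators to $1$, $1+2E_{16}$ and $1$. These are central, so the product is defined.

Suppose that it is trivial, and let $\rho:\pi_1Y\to G$ be a corresponding homomorphism. The matrices $\rho(a)=(a_{ij})$ and $\rho(b)=(b_{ij})$ vanish on the first superdiagonal. For the filtration of $G$ by superdiagonals, the leading term of a commutator is the bracket of the leading terms. Applying $\sigma$ changes the sign of the leading term of each generator, and all our commutators have even length. Hence the $(1,6)$ entries of the second and third relators are $2a_{13}$ and $2b_{13}$, and the $(1,5)$ entry of the first is $2(1+b_{13}a_{35}-a_{13}b_{35})$. These cannot all vanish, so the product is not trivial.

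It remains to realize $Y$ by a scheme. Triangulate $Y$ so that $\sigma$ is simplicial, with vertex set $V$. Let $X_0\subset\mathbb{A}^V_K$ be the union of the affine spans of the simplices. The spans have the same nerve as the simplices, and their non-empty intersections are affine spaces over $K$. So the $\sigma$-equivariant inclusion $Y\subset(X_0)_{an}$ is a homotopy equivalence, and Mayer--Vietoris for this closed cover shows that the Galois action on $H^*_{et}((X_0)_{\Kb},\F_3)$ is trivial. Let $L/K$ be the unramified quadratic extension and put
\[X=(X_0\times_K\Spec L)/(\Z/2),\]
where $\Z/2$ acts by $\sigma$ on $X_0$ and as $\mathrm{Gal}(L/K)$ on $L$. Then $X_{an}\simeq Y$, and the Frobenius acts on $H^n$ as $\sigma$ does, that is, by $(-1)^n=q^n$. Thus $X$ is $1$-pure.

\end{document}
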